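\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tH}{\widetilde H}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ku}{\operatorname{Ku}}
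\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\rHom}{\operatorname{RHom}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}

\numberwithin{equation}{section}

\title[Derived Torelli by a dimension count]
{Derived Torelli for cubic fourfolds by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo and Zhang recently showed that an orientation-preserving Hodge isometry
between the Mukai lattices of two smooth cubic fourfolds always lifts to an
equivalence of their Kuznetsov components. We give a short proof, using a
Fourier--Mukai kernel proposed by Li, Pertusi and Zhao. The kernel deforms
over a base of dimension at least $18$ and gives an equivalence at every
twisted K3 point. The locus where it fails therefore contains no curve.
That locus has no isolated point either, because it is detected by perfect
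complexes of amplitude at most $11$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

Varieties and functors are defined over $\CC$. Points are closed points, and
fibres of complexes are derived fibres.

\subsection{Derived Torelli theorem}
Mukai and Orlov showed that two projective K3 surfaces have equivalent
derived categories exactly when their Mukai lattices are Hodge isometric
\cite{Muk87,Orl97}. A smooth cubic fourfold $X\subset\PP^5$ has a category
of the same kind, its Kuznetsov component
\[
  \Ku(X):=\langle\cO_X,\cO_X(1),\cO_X(2)\rangle^\perp\subset\Db(X),
\]
whose Serre functor is $[2]$ \cite{Kuz10}. Addington and Thomas attached to
it a Mukai lattice $\tH(\Ku(X),\ZZ)$ with a Hodge structure of weight two
\cite{AT14}.

Huybrechts asked whether this lattice determines the category. He proved
that it does if $X$ is nonspecial or very general in a Hassett divisor
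\cite[Theorem~1.5]{Huy17}. If the lattice has a nonzero isotropic Hodge
class, then $\Ku(X)$ comes from a twisted K3 surface
\cite[Proposition~33.1]{BLMNPS}, and the theorem of Huybrechts and Stellari
\cite{HS06} applies. Guo and Zhang settled the general case.

\begin{theorem}[Guo--Zhang {\cite[Theorem~1.1]{GZ26}}]\label{thm:torelli}
For smooth cubic fourfolds $X$ and $Y$, every orientation-preserving Hodge
isometry
\[
  g\colon\tH(\Ku(X),\ZZ)\iso\tH(\Ku(Y),\ZZ)
\]
equals $\Psi_*$ for some Fourier--Mukai equivalence
$\Psi\colon\Ku(X)\iso\Ku(Y)$.
\end{theorem}

The purpose of this paper is to give a simpler proof, which uses no result
of \cite{GZ26}.

\subsection{Earlier work}
Guo and Zhang realize the Fano variety of lines of $Y$ as a moduli space $M$
for both categories. They analyse two relative Ext sheaves along the diagonal
of $M\times M$, and identify them using slope stability and a rigidity
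theorem for twistor deformations. They then compare two comonads, split the
units by a theorem of Addington and a computation in Hochschild homology,
and recover the categories by descent.

We keep their starting point: a common moduli space obtained by
transporting a central charge along $g$, and the theory of stability
conditions in families \cite{BLMNPS}. None of the later steps is needed.
Nor do we use the global Torelli theorem in dimension greater than two, or
the image of the period map for cubics. In exchange, we use the algebraicity
of Hodge loci \cite{CDK95} and the Matsusaka--Mumford theorem \cite{MM64}.
We also replace the Fano variety by the eightfold of \cite{LLSvS}.

That eightfold contains $X$, so a universal family on it restricts to a
kernel on $X\times Y$. This candidate is due to Li, Pertusi and Zhao
\cite[\S5.3]{LPZ23}, who checked it for the identity of $\Ku(X)$. Our
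contribution is the proof that it works for every $g$, through the vanishing
criterion of Proposition~\ref{prop:vanishing}. The ingredients of that
criterion are known. Deformation from K3 loci was introduced into this
subject in \cite{AT14,Huy17}. Lemma~\ref{lem:density} is the
Noether--Lefschetz density argument of Green and Oguiso; see \cite{Ogu03}.
The dimension bound is the elementary, regular case of the new intersection
theorem, which Bridgeland, King, Maciocia and Reid used to prove that
Fourier--Mukai functors are equivalences \cite{BKR01,BM02}.

\subsection{Strategy of the proof}
Section~\ref{sec:moduli} collects the facts on stability conditions that we
need and treats the twisted K3 case. In Section~\ref{sec:deformation}, we
deform $(X,Y,g)$ over a smooth base $S$ of dimension at least $18$. We show
that a perfect complex of amplitude less than $18$ on $S$ vanishes at the
base point if it vanishes at all twisted K3 points. In
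Section~\ref{sec:kernel}, we construct the kernel over $S$ and identify it
at every twisted K3 point. In Section~\ref{sec:proof}, two applications of
the vanishing criterion show that it defines an equivalence at the base
point.

\section{Moduli spaces of stable objects}\label{sec:moduli}

We fix notation, state the results that we quote about a single cubic, and
prove a refinement of Theorem~\ref{thm:torelli} for twisted K3 categories.
In this section $W$ is a smooth cubic fourfold.

\subsection{Mukai lattices}
We follow \cite[\S2]{AT14}. The lattice $\tH(W):=\tH(\Ku(W),\ZZ)$ consists
of the classes in $K_{\mathrm{top}}(W)$ that are right orthogonal to
$\cO,\cO(1),\cO(2)$, with the pairing $-\chi$. It is isometric to
$U^{4}\oplus E_8(-1)^{2}$. Its sublattice $N(W)$ of integral $(1,1)$-classes
is nondegenerate with exactly two positive directions, and is the numerical
Grothendieck group of $\Ku(W)$.

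Let $l\subset W$ be a line. Applying the left adjoint of
$\Ku(W)\hookrightarrow\Db(W)$ to $\cO_l(1)$ and $\cO_l(2)$ gives classes
$\lambda_1,\lambda_2\in N(W)$ with
\[
  \lambda_1^2=\lambda_2^2=2,\qquad(\lambda_1,\lambda_2)=-1.
\]
They span a lattice $A_2(W)$, whose orthogonal complement is
$H^4_{\mathrm{prim}}(W,\ZZ)$ up to sign and Tate twist.

The vectors in $N(W)_\CC$ whose real and imaginary parts span a positive
definite plane form an open set with two components. A Hodge isometry is
orientation-preserving precisely when it matches the components containing
$\lambda_1+i\lambda_2$.

Let
\[
  P_W:=\mathbf R_{\cO(-1)}\circ\mathbf L_{\cO}\circ\mathbf L_{\cO(1)}
  \colon\Db(W)\longrightarrow\Ku(W)
\]
be the projection for the decomposition
$\Db(W)=\langle\cO(-1),\Ku(W),\cO,\cO(1)\rangle$. It is the identity on
$\Ku(W)$. Being a composite of mutations, it has a Fourier--Mukai kernel,
which is defined in families and commutes with base change. The map $P_{W*}$
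projects $K_{\mathrm{top}}(W)$ onto $\tH(W)$, with kernel spanned by
$\cO(-1),\cO,\cO(1)$.

\subsection{Stability conditions}
We write the central charge of a numerical stability condition $\sigma$ as
$(\Omega_\sigma,-)$, with $\Omega_\sigma\in N(W)_\CC$. Let $\sigma_W$ be the
\emph{standard} stability condition on $\Ku(W)$ constructed in
\cite{BLMS}, for a fixed choice of the parameter. By
\cite[Proposition~9.10]{BLMS}, its central charge $\Omega_W$ lies in
$A_2(W)_\CC$, spans a positive plane, and is orthogonal to no class of
square $-2$ in $N(W)$. The coordinates of $\Omega_W$ in the basis
$\lambda_1,\lambda_2$ do not depend on $W$.

Of the two components above, let $\cP^+(W)$ be the one containing
$\Omega_W$. Let $\cP_0^+(W)\subset\cP^+(W)$ be the complement of the
hyperplanes $\delta^\perp$, where $\delta\in N(W)$ and $\delta^2=-2$.
Orientation-preserving Hodge isometries preserve both sets. Let
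$\Stab^\dagger(W)$ be the connected component of $\sigma_W$ in the space of
stability conditions.

For a primitive class $v$, we call $\sigma$ \emph{$v$-generic} if all
$\sigma$-semistable objects of class $v$ are stable. This condition is open
and dense. Where it holds, the moduli space $M_\sigma(v)$ of stable objects
of class $v$ and fixed phase is locally independent of $\sigma$.

\begin{theorem}[{\cite{BLMNPS}}]\label{thm:moduli}
The map $\sigma\mapsto\Omega_\sigma$ is a covering
$\Stab^\dagger(W)\to\cP_0^+(W)$. Let $v\in N(W)$ be primitive and let
$\sigma\in\Stab^\dagger(W)$ be $v$-generic.
\begin{enumerate}
\item[(a)] If $v^2>0$, then $M_\sigma(v)$ is a projective hyper-K\"ahler
manifold of $\mathrm{K3}^{[n]}$-type. The Mukai morphism
$\theta\colon v^\perp\to H^2(M_\sigma(v),\ZZ)$, defined by a twisted
universal family, is a Hodge isometry. The class
$\ell_\sigma:=\theta(\operatorname{Im}(-\Omega_\sigma/(\Omega_\sigma,v)))$
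is nef.
\item[(b)] If $v^2=0$, then $T:=M_\sigma(v)$ is a projective K3 surface,
and a twisted universal family defines an equivalence
$\Db(T,\alpha)\iso\Ku(W)$.
\end{enumerate}
\end{theorem}

These are Theorems~29.1, 29.2 and 21.25 of \cite{BLMNPS}, together with the
proof of Proposition~33.1 there. In (a), small deformations of $\sigma$ move
$\ell_\sigma$ through an open subset of the real N\'eron--Severi space, so
$\ell_\sigma$ is in fact ample, as observed in \cite[\S2.3]{GZ26}.

\begin{theorem}[Li--Pertusi--Zhao]\label{thm:points}
If $W$ contains no plane, then $P_W(\cO_x)$ is $\sigma_W$-stable of class
$2\lambda_1+\lambda_2$ for every $x\in W$.
\end{theorem}

Indeed, \cite[Theorem~1.2]{LPZ23} says this of the object
$P_W(I_{C/\Sigma}(2))[-1]$, for every generalized twisted cubic $C$ with
cubic surface $\Sigma=W\cap\langle C\rangle$. Every $x$ is the embedded
point of such a curve, and for that curve the object is $P_W(\cO_x)[-2]$ by
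\cite[Lemma~1]{AL17}.

\subsection{The twisted K3 case}
We need the twisted derived Torelli theorem in a form that keeps track of
stability conditions. The proof is the usual argument of Mukai and Orlov.

Let $(T,\alpha)$ be a twisted projective K3 surface. Consider a stability
condition on $\Db(T,\alpha)$ whose central charge spans a positive plane.
It is \emph{geometric} if all skyscraper sheaves are stable of the same
phase. By \cite[\S10]{Bri08} and \cite[\S3.1]{HMS08}, the central charge
then lies in the $\mathrm{GL}_2^+(\RR)$-orbit of a vector
$\exp(\beta+i\omega)$ with $\omega$ ample, and it determines the geometric
stability condition up to an even shift.

\begin{proposition}\label{prop:twisted}
Let $g\colon\tH(X)\iso\tH(Y)$ be a Hodge isometry, and suppose that $N(X)$
contains a nonzero isotropic vector. Let $\sigma\in\Stab^\dagger(X)$ and
$\tau\in\Stab^\dagger(Y)$ satisfy $\Omega_\tau=g\Omega_\sigma$. Then there
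is a Fourier--Mukai equivalence $\Psi\colon\Ku(X)\iso\Ku(Y)$ with
$\Psi_*=g$ and $\Psi(\sigma)=\tau$.
\end{proposition}

\begin{proof}
Let $w\in N(X)$ be primitive and isotropic. Move $\sigma$ and $\tau$ along
the lifts of a path $\Omega_t$ and of $g\Omega_t$. By uniqueness of path
lifting, an equivalence that induces $g$ and matches the end points also
matches the initial points. We may thus assume that $\sigma$ is $w$-generic
and $\tau$ is $gw$-generic.

By Theorem~\ref{thm:moduli}(b), we can replace the two categories by
$\Db(T,\alpha)$ and $\Db(T',\alpha')$, so that $\sigma$ and $\tau$ are
geometric. Choose rational $B$-fields $B,B'$ lifting $\alpha,\alpha'$.
Then $g$ becomes a Hodge isometry $\tH(T,B,\ZZ)\to\tH(T',B',\ZZ)$
\cite[\S3]{Huy17} that fixes $w=(0,0,1)$.

The vector $\exp(\beta+i\omega)$ is the only isotropic vector in its
$\mathrm{GL}_2^+(\RR)$-orbit that pairs to $-1$ with $w$. Hence
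\[
  g\exp(\beta+i\omega)=\exp(\beta'+i\omega')
\]
with $\omega$ and $\omega'$ ample. Taking imaginary parts, we see that the
Hodge isometry $H^2(T,\ZZ)\to H^2(T',\ZZ)$ induced on $w^\perp/\ZZ w$ sends
$\omega$ to $\omega'$. By the Torelli theorem for K3 surfaces, we may
identify $T$ with $T'$ so that this isometry is the identity.

An isometry that fixes $w$ and acts trivially on $w^\perp/\ZZ w$ is
multiplication by $\exp(b)$ for some $b\in H^2(T,\ZZ)$. Since $g$ is a Hodge
isometry, $b+B-B'$ has type $(1,1)$, and so $\alpha=\alpha'$. We may
therefore use the same cocycle and the same $B$-field on both sides; this
does not affect the map on $w^\perp/\ZZ w$. With these choices $b$ has type
$(1,1)$, so $g$ is induced by tensoring with a line bundle. That functor
sends $\sigma$ to a geometric stability condition with the same central
charge as $\tau$. Composing with an even shift gives $\Psi$.
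\end{proof}

From now on, $X$, $Y$ and $g$ are as in Theorem~\ref{thm:torelli}. Since
$g\Omega_X\in\cP_0^+(Y)$, some $\tau\in\Stab^\dagger(Y)$ has central charge
$g\Omega_X$. So Proposition~\ref{prop:twisted} proves the theorem when
$N(X)$ has a nonzero isotropic vector, and we may assume that
\begin{equation}\label{eq:anisotropic}
  a^2\neq0\qquad\text{for all nonzero }a\in N(X)\cong N(Y).
\end{equation}
Then neither $X$ nor $Y$ contains a plane, by \cite[Theorem~1.3]{Huy17} for
discriminant $8$.

\section{Deformation of the Hodge isometry}\label{sec:deformation}

In this section, we put $(X,Y,g)$ in a large family and prove the vanishing
criterion on which the proof rests.

\subsection{The Hodge locus}
Set
\[
  L:=A_2(X)+g^{-1}A_2(Y)\subset N(X).
\]
This lattice has rank at most four. The complement of $A_2(X)$ in $N(X)$ is
negative definite, so $L$ is nondegenerate of signature $(2,\rk L-2)$.

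\begin{lemma}\label{lem:family}
There are a smooth connected affine variety $S$ with $\dim S\geq18$, smooth
families of cubic fourfolds $\cX,\cY\subset\PP^5\times S$, and a flat family
of Hodge isometries $g_s\colon\tH(X_s)\iso\tH(Y_s)$, with fibre $(X,Y,g)$
over a point $0\in S$. The period map is injective on a contractible
analytic neighbourhood $S^\circ$ of $0$.
\end{lemma}

\begin{proof}
For $W\in\{X,Y\}$, let $V_W$ be a smooth $20$-dimensional variety of
nonsingular cubic forms that meets the $\mathrm{GL}_6$-orbit of $W$
transversally at $W$. By the local Torelli theorem (see \cite{Voi86}), the
period map identifies a neighbourhood of $W$ in $V_W$ with an open subset of
the quadric $\{\zeta^2=0\}\subset\PP(A_2(W)^\perp_\CC)$.

Regard $g$ as an integral Hodge class in a fibre of the polarizable
variation of Hodge structure $\Hom(\tH(X'),\tH(Y'))$, where
$(X',Y')\in V_X\times V_Y$. By \cite[Theorem~1.1]{CDK95}, the connected
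component through $g$ of the space of integral Hodge classes is algebraic
and finite over $V_X\times V_Y$. Give it the reduced structure.

A parallel transport of $g$ is a Hodge class exactly when it matches the two
periods. So near $g$, the period map identifies this component with an open
subset of the smooth quadric $\{\zeta^2=0\}\subset\PP(L^\perp_\CC)$, of
dimension $22-\rk L\geq18$. Take for $S$ a smooth connected affine
neighbourhood of $g$.
\end{proof}

To \emph{shrink} $S$ will mean to replace it by a connected affine \'etale
neighbourhood of $0$. This preserves the properties in the lemma. We use
$g_s$ to identify the Mukai lattices of $X_s$ and $Y_s$, and write $N_s$ for
their algebraic part. The classes $\lambda_i$ of both families are monodromy
invariant, so $L$ is a constant sublattice of all the $N_s$.

\subsection{A vanishing criterion}
Call $s\in S$ a \emph{twisted K3 point} if $N_s$ contains a nonzero
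isotropic vector.

\begin{lemma}\label{lem:density}
Every nonconstant holomorphic disc in $S^\circ$ passes through a twisted K3
point. In particular, twisted K3 points are Zariski dense in $S$.
\end{lemma}

\begin{proof}
Let $\zeta(t)$ be a holomorphic generator of $\tH^{2,0}$ along the disc.
The real $(1,1)$-part at the centre has signature $(2,20)$, so it is spanned
by isotropic vectors. If these were all orthogonal to every $\zeta(t)$, then
$\zeta(t)$ would stay in the span of $\zeta(0)$ and $\overline{\zeta(0)}$.
That plane contains only two isotropic lines, so the period would be
constant. Hence there is a real isotropic vector $w$ for which
$t\mapsto(w,\zeta(t))$ has an isolated zero at the centre.

The quadric of isotropic vectors in the Mukai lattice is smooth and has a
rational point, so its rational points are dense in its real points. Let
$w'$ be a rational isotropic vector close to $w$. By Rouch\'e's theorem,
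$(w',\zeta(t))=0$ for some $t$. An integral multiple of $w'$ is algebraic
there.
\end{proof}

\begin{proposition}\label{prop:vanishing}
Let $C$ be a perfect complex on $S$ such that $C_s=0$ at every twisted K3
point $s$. If the cohomology of $C_0$ lies in degrees $[a,b]$ with $b-a<18$,
then $C_0=0$.
\end{proposition}

\begin{proof}
Suppose that $0$ lies in the support of $C$. By Lemma~\ref{lem:density}, the
support contains no curve through $0$. So, after localizing at $0$, the
cohomology modules $H^q$ of $C$ have finite length over the regular local
ring $R:=\cO_{S,0}$, of dimension $d\geq18$. Let $i$ and $j$ be the smallest
and largest $q$ with $H^q\neq0$, and consider the spectral sequence
\[
  E_2^{p,q}=\Tor^R_{-p}(H^q,\CC)\ \Longrightarrow\ H^{p+q}(C_0),
  \qquad -d\leq p\leq0,\quad i\leq q\leq j.
\]
The corners $E_2^{0,j}$ and $E_2^{-d,i}$ survive. The first is nonzero by
Nakayama's lemma. The Koszul resolution of $\CC$ identifies the second with
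the socle of $H^i$, which is nonzero too. Hence
$b-a\geq j-(i-d)\geq18$, a contradiction.
\end{proof}

\section{The Fourier--Mukai kernel}\label{sec:kernel}

We now construct a common moduli space over $S$ and restrict its universal
family to $\cX\times_S\cY$. In this section $\lambda_1,\lambda_2$ denote the
classes of $X$, and
\[
  v:=2\lambda_1+\lambda_2,\qquad
  v^2=6,\qquad(v,\lambda_1)=3,\qquad(v,\lambda_2)=0.
\]
Shrink $S$ so that no fibre of $\cX$ or $\cY$ contains a plane, and so that
each of them contains a family of lines. This is possible because containing
a plane is a closed condition and the relative Fano scheme of lines is
smooth over $S$.

\subsection{Families of stability conditions}\label{sec:families}
Let $p\colon N_s\to L^\vee$ be the orthogonal projection. For
$\cW\in\{\cX,\cY\}$, we use the following results of \cite{BLMNPS} about
stability conditions on $\Ku(\cW)$ over $S$.
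\begin{enumerate}
\item[(i)] The standard stability conditions on the fibres form a stability
condition over $S$ \cite[\S30]{BLMNPS}.
\item[(ii)] Suppose that a stability condition over $S$ has central charge
$\Omega\in L_\CC$. Let $Q$ be a quadratic form on $L_\RR$ that is negative
definite on $\Omega^\perp$ and satisfies $Q(p[E])\geq0$ for all stable
objects $E$ of the fibres. Then the stability condition deforms over $S$
along any path $\Omega_t$ in $L_\CC$ starting at $\Omega$ such that $Q$ is
negative definite on each $\Omega_t^\perp$ \cite[Theorem~22.2]{BLMNPS}.
\item[(iii)] Fix a stability condition over $S$ and a flat family of Hodge
classes. The semistable objects with this class and a given phase have a
good moduli space that is proper over $S$. Its stable locus is open and
smooth over $S$, and over that locus the moduli stack is a
$\mathbb G_m$-gerbe \cite[Theorems~21.24 and~31.1]{BLMNPS}.
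\end{enumerate}

Set $\sigma_s:=\sigma_{X_s}$; its central charge is $\Omega_X$ for all $s$.
The next lemma follows the method of \cite[\S8]{Bri08} and
\cite[\S30]{BLMNPS}. We include the proof because we must prescribe the
central charge exactly.

\begin{lemma}\label{lem:stability}
There is a stability condition $(\tau_s)$ on $\Ku(\cY)$ over $S$ such that
every $\tau_s$ lies in $\Stab^\dagger(Y_s)$ and has central charge
$\Omega_X$.
\end{lemma}

\begin{proof}
Let $\Delta\subset L^\vee$ be the set of all $p(\delta)$ with $s\in S$,
$\delta\in N_s$ and $\delta^2=-2$. Since $N_s\cap L^\perp$ is negative
definite, $p(a)^2\geq a^2$ for $a\in N_s$. Thus the elements of $\Delta$
have square at least $-2$. Moreover, a stable object $E$ of a fibre has
$[E]^2\geq-2$ by Serre duality, so
\begin{equation}\label{eq:stable-classes}
  p[E]\in\Delta\qquad\text{or}\qquad(p[E])^2\geq0.
\end{equation}

As $\Omega$ ranges over a compact subset of $\cP^+(X)\cap L_\CC$, only
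finitely many $a\in L^\vee$ satisfy $a^2\geq-2$ and $|(\Omega,a)|\leq1$. So
the subspaces $a^\perp$, for $a\in\Delta$, are locally finite in the
connected open set $\cP^+(X)\cap L_\CC$. Their complement $\cP_L$ is
therefore open and connected. It contains $\Omega_X$ and $\Omega_Y$: these
lie in the same component because $g$ preserves orientation, and they are
orthogonal to no class of square $-2$ in any $N_s$.

For $\Omega\in\cP_L$, the numbers $|(\Omega,a)|$ with $a\in\Delta$ are
bounded away from zero. So for $c\gg0$ the form
\[
  Q(a):=a^2+c\,|(\Omega,a)|^2
\]
is nonnegative on all classes as in \eqref{eq:stable-classes}. It is
negative definite on $\Omega'^\perp$ for every $\Omega'$ in a neighbourhood
of $\Omega$. Cover a path from $\Omega_Y$ to $\Omega_X$ in $\cP_L$ by
finitely many such neighbourhoods. By (i) and (ii), the standard stability
condition on $\Ku(\cY)$ deforms along the whole path. On each fibre, this
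deformation is the lift starting at $\sigma_{Y_s}$ of a path in
$\cP_0^+(Y_s)$, so it ends in $\Stab^\dagger(Y_s)$.
\end{proof}

At each twisted K3 point $s$, use Proposition~\ref{prop:twisted} to choose a
Fourier--Mukai equivalence
\begin{equation}\label{eq:psi}
  \Psi_s\colon\Ku(X_s)\iso\Ku(Y_s),\qquad
  \Psi_{s*}=g_s,\qquad\Psi_s(\sigma_s)=\tau_s.
\end{equation}
No compatibility between these choices is required.

\subsection{The common moduli space}
Write $P_s:=P_{X_s}$. By Theorem~\ref{thm:points}, the objects $P_s(\cO_x)$
are $\sigma_s$-stable of class $v$. They form a family over the connected
variety $\cX$, so they have a common phase $\phi$. Let $\cM_X$ and $\cM_Y$
be the relative moduli spaces of objects of class $v$ and phase $\phi$ that
are semistable for $(\sigma_s)$ and $(\tau_s)$, respectively.

\begin{proposition}\label{prop:common-moduli}
After shrinking $S$, both spaces parametrize only stable objects, and there
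is an isomorphism $f\colon\cM_X\iso\cM_Y$ over $S$ whose fibre at every
twisted K3 point $s$ is $[E]\mapsto[\Psi_sE]$.
\end{proposition}

\begin{proof}
Suppose that an object of class $v$ is strictly semistable for $\sigma_0$
or $\tau_0$. The real and imaginary parts of $\Omega_X$ span $A_2(X)_\RR$.
So the classes of the Jordan--H\"older factors project in $A_2(X)_\RR$ to
multiples $tv$, where the numbers $t$ are positive and add up to $1$.
Pairing with $\lambda_1$ gives $3t\in\ZZ$, so some factor has $t=1/3$. Its
class $a$ satisfies
\[
  (a,\lambda_2)=0,\qquad-2\leq a^2\leq(v/3)^2=2/3.
\]
Then $a$ or $a+\lambda_2$ is a nonzero isotropic vector, contrary to
\eqref{eq:anisotropic}. By (iii), we can thus shrink $S$ so that $\cM_X$ and
$\cM_Y$ parametrize only stable objects and are smooth and proper over $S$.

The Mukai morphisms $\theta_X,\theta_Y$ of the fibres are flat in $s$,
because twisted universal families exist over $\cM_X$ and $\cM_Y$. The
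vector $\operatorname{Im}(-\Omega_X/(\Omega_X,v))$ lies in
$A_2(X)_\RR\cap v^\perp=\RR\lambda_2$. So, for one choice of
$h=\pm\lambda_2$, the classes $\theta_X(h)$ and $\theta_Y(h)$ are ample on
all fibres. They are flat, integral and of type $(1,1)$, so after shrinking
$S$ they come from relatively ample line bundles.

Let $I\to S$ be the scheme of isomorphisms
$u\colon\cM_{X,s}\to\cM_{Y,s}$ with $u^*\theta_Y=\theta_X$. It is open and
closed in the scheme of polarized isomorphisms, hence of finite type. It has
three further properties.
\begin{itemize}
\item It is proper over $S$. The fibres are not ruled, so a polarized
isomorphism over the fraction field of a discrete valuation ring extends
over the ring \cite[Theorem~2]{MM64}.
\item It is unramified over $S$, since the fibres have no nonzero vector
fields.
\item It has at most one point over each $s$, since the automorphism group
of a manifold of $\mathrm{K3}^{[n]}$-type acts faithfully on $H^2$
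(\cite[Proposition~10]{Bea83} and \cite[Theorem~2.1]{HT13}).
\end{itemize}
Hence $I\to S$ is a closed immersion.

At a twisted K3 point, \eqref{eq:psi} shows that $\Psi_s$ induces an
isomorphism $\cM_{X,s}\to\cM_{Y,s}$. This is a point of $I$, because
$\Psi_s$ takes a twisted universal family to a twisted universal family and
$\Psi_{s*}=g_s$. Twisted K3 points are Zariski dense and $S$ is reduced, so
$I=S$. Let $f$ be the universal isomorphism.
\end{proof}

\subsection{Restriction of the universal family}

\begin{proposition}\label{prop:kernel}
After shrinking $S$, there is a perfect complex $\cE$ on $\cX\times_S\cY$
whose fibres define Fourier--Mukai functors
$\Phi_s\colon\Db(X_s)\to\Ku(Y_s)$ with the following properties.
\begin{enumerate}
\item[(a)] For all $s$ and all $x\in X_s$, the object $\Phi_s(\cO_x)$ is
$\tau_s$-stable of phase $\phi$.
\item[(b)] For all $s$, we have $\Phi_{s*}=g_s\circ P_{s*}$ on
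$K_{\mathrm{top}}(X_s)$.
\item[(c)] At every twisted K3 point, $\Phi_s\cong\Psi_s\circ P_s$.
\end{enumerate}
\end{proposition}

\begin{proof}
The objects $P_s(\cO_x)$ define a morphism $j\colon\cX\to\cM_X$. The
obstruction to lifting $f\circ j$ to the moduli stack lies in
$H^2(\cX,\mathbb G_m)$. This group is torsion because $\cX$ is smooth, so
the obstruction comes from a class in some $H^2(\cX,\mu_n)$. The group
$H^2(X,\mu_n)$ is generated by the hyperplane class. Subtracting a multiple
of $c_1(\cO_\cX(1))$, we may assume that our class vanishes on $X$. By
proper base change, it vanishes after shrinking $S$.

A lift of $f\circ j$ is a perfect complex $\cE$ satisfying (a). The left
adjoint of $\Phi_s$ sends $\cO,\cO(1),\cO(2)$ to objects orthogonal to all
shifts of skyscraper sheaves, that is, to zero. So $\Phi_s$ takes values in
$\Ku(Y_s)$.

Let $s$ be a twisted K3 point. By Proposition~\ref{prop:common-moduli}, the
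kernels of $\Phi_s$ and $\Psi_s\circ P_s$ define the same morphism
$X_s\to\cM_{Y,s}$. They therefore differ by a line bundle from $X_s$:
\[
  \Phi_s\cong\Psi_s\circ P_s\circ(-\otimes\cO(k_s)),\qquad k_s\in\ZZ.
\]
Twist $\cE$ by a power of $\cO_\cX(1)$ so that $k_s=0$ at one twisted K3
point. Then (b) holds at that point. Both sides of (b) are maps of local
systems, so it holds on all of $S$.

At any other twisted K3 point, (b) now shows that $P_{s*}$ kills
$\cO(k_s-1)$ and $\cO(k_s+1)$. The classes of four distinct line bundles on
$X_s$ are linearly independent, so the only line bundles in $\ker P_{s*}$
are $\cO(-1),\cO,\cO(1)$. Hence $k_s=0$, which proves (c).
\end{proof}

\section{Proof of Theorem~\ref{thm:torelli}}\label{sec:proof}

We show that $\Phi_0$ restricts to an equivalence on $\Ku(X)$. To apply
Proposition~\ref{prop:vanishing}, we need a rough bound on Ext groups.

\begin{lemma}\label{lem:amplitude}
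Let $F$ be either $P_0$ or $\Phi_0$, and let $V$ be a vector bundle on $X$.
Then the cohomology of $\rHom(FV,FV)$ lies in degrees $[-4,6]$.
\end{lemma}

\begin{proof}
The objects $F\cO_x$ are stable of the same phase, so there are no negative
Ext groups between them. By Serre duality in the Kuznetsov component, there
are none above degree $2$. Let $F^R$ be the right adjoint of $F$, and let
$K\in\Db(X\times X)$ be the kernel of $F^RF$. Its fibre at $(x,x')$ is
\[
  \rHom(\cO_{x'},F^RF\cO_x)[4]\cong\rHom(F\cO_{x'},F\cO_x)[4].
\]
So all fibres of $K$ have cohomology in degrees $[-4,-2]$, and hence so does
$K$. Since $X\times X$ has dimension $8$, the lemma follows from
\[
  \rHom(FV,FV)\cong
  \mathrm R\Gamma\bigl(X\times X,K\otimes(V\boxtimes V^\vee)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torelli}]
Let $\Phi\colon\Db(\cX)\to\Db(\cY)$ be the functor with kernel $\cE$, and
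let $P\colon\Db(\cX)\to\Db(\cX)$ be the relative projection. Recall that $S$
is affine. For $A\in\Db(\cX)$, the functor $\Phi$ gives a morphism
\begin{equation}\label{eq:comparison}
  \rHom(A,A)\longrightarrow\rHom(\Phi A,\Phi A)
\end{equation}
of perfect complexes on $S$. By base change, its fibre at $s$ is the
corresponding morphism for $\Phi_s$ and $A_s$.

First take $V:=\cO_\cX(-1)\oplus\cO_\cX\oplus\cO_\cX(1)$. The complex
$\rHom(\Phi V,\Phi V)$ vanishes at every twisted K3 point, by
Proposition~\ref{prop:kernel}(c). Its fibre at $0$ lies in degrees $[-4,6]$
by Lemma~\ref{lem:amplitude}, so this fibre is zero by
Proposition~\ref{prop:vanishing}. Thus $\Phi_0$ kills
$\cO_X(-1),\cO_X,\cO_X(1)$. The mutation triangles defining $P_0$ then give
\begin{equation}\label{eq:factor}
  \Phi_0(P_0E)\cong\Phi_0(E)\qquad\text{for all }E\in\Db(X).
\end{equation}

Next take $G:=\bigoplus_{i=0}^4\cO_\cX(i)$ and $A:=PG$, and let $C$ be the
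cone of \eqref{eq:comparison}. At a twisted K3 point, $\Phi_s$ restricts to
the equivalence $\Psi_s$ on $\Ku(X_s)$, so $C_s=0$. By \eqref{eq:factor},
$C_0$ is the cone of a morphism
\[
  \rHom(P_0G_0,P_0G_0)\longrightarrow\rHom(\Phi_0G_0,\Phi_0G_0).
\]
By Lemma~\ref{lem:amplitude}, it lies in degrees $[-5,6]$. Since $11<18$,
Proposition~\ref{prop:vanishing} gives $C_0=0$.

The bundle $G_0$ generates $\Db(X)$ under shifts, cones and direct summands
\cite[Theorem~4]{Orl09}. So $A_0=P_0G_0$ generates $\Ku(X)$ in the same
sense, and the vanishing of $C_0$ shows that
\[
  \Psi:=\Phi_0|_{\Ku(X)}\colon\Ku(X)\longrightarrow\Ku(Y)
\]
is fully faithful. Both categories have Serre functor $[2]$, and $\Ku(Y)$ is
indecomposable because $\mathrm{HH}^0(\Ku(Y))=\CC$. Hence $\Psi$ is an
equivalence by \cite[Corollary~1.56]{Huy06}; compare
\cite[proof of Proposition~3]{AL17}. Finally, $P_{0*}$ is the identity on
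$\tH(X)$, so Proposition~\ref{prop:kernel}(b) gives $\Psi_*=g$.
\end{proof}

\end{document}
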